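\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title[Strict maps of Fulton-MacPherson modules]{Strict maps of Fulton-MacPherson modules and spaces of embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Rmod}{\operatorname{Rmod}}
\newcommand{\hRmod}{\operatorname{hRmod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{{\mathrm{GL}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

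\begin{document}
\sloppy

\begin{abstract}
We show that in every codimension the space of smooth embeddings is weakly equivalent to the space of strict maps of $4$-truncated right modules over the framed Fulton-MacPherson operad. For a connected source that does not embed in the plane, arity $3$ suffices, and this bound is optimal.
\end{abstract}

\maketitle

\section*{Organization of the paper}
Section~\ref{s1} recalls Turchin's theorem, which identifies the stages of the embedding tower with spaces of \emph{derived} maps of truncated right modules, and reviews what is known about the convergence of this tower. Our main result is Theorem~\ref{t_main} in Section~\ref{s2}. It says that the \emph{strict} maps between the same modules recover $\Emb(M,N)$ itself. There is no condition on the manifolds or on the codimension, and no limit has to be taken, since arities $\leq 4$ are enough. Theorem~\ref{t_low} lowers the arity to $3$ for connected non-planar $M$ and describes what goes wrong in arity~$2$. Theorem~\ref{t_main} rests on two propositions, proved in Sections~\ref{s3} and~\ref{s4} without manifold calculus or disjunction theory. Theorem~\ref{t_low} is proved in Section~\ref{s5}. Section~\ref{s6} treats long embeddings, for which the optimal arity is $3$ if the source is a line and $2$ otherwise.

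\section{The embedding tower and the Fulton-MacPherson operad}\label{s1}
Throughout, $M$ and $N$ are smooth manifolds without boundary, of dimensions $m\leq n$. We write $\Emb(M,N)$ for the space of injective immersions with the weak $C^\infty$ topology. For compact $M$ these are the usual embeddings. If $M$ is the interior of a compact manifold, asking in addition for a homeomorphism onto the image does not change the weak homotopy type.

Let $C(j,N)$ be the space of ordered configurations of $j$ points in $N$, and let $C[j,N]$ be its Axelrod-Singer-Fulton-MacPherson compactification~\cite{Sinha}. A point of $C^{m\_fr}[j,N]$ is a point of $C[j,N]$ together with a linear injection of $\R^m$ into the tangent space at each of its $j$ points. For $M$ we abbreviate this to $C^{fr}[j,M]$. Both sequences are right modules over the framed Fulton-MacPherson operad $\F_m^{fr}$. The operation of arity zero forgets a point. The operations of arity one, which form the group $\GL_m$, change a frame. The other operations use a frame to replace a point by an infinitesimal configuration. The $k$-truncation of a module retains the components of arity $\leq k$ and the operations among them. Put
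$$
R_k(M,N)=\underset{\F_m^{fr}}{\Rmod}{}_{\leq k}\left(C^{fr}[\bullet,M],C^{m\_fr}[\bullet,N]\right),\qquad 0\leq k\leq\infty.
$$
This is the space of strict maps of $k$-truncated modules, with the compact-open topology in each arity. Every embedding induces such a map.

\begin{theorem}[{Turchin~\cite[Theorem~2.1]{Turchin}}]\label{t_turchin}
The composition
\begin{equation}\label{eq_two}
\Emb(M,N)\stackrel{ev}{\longrightarrow}R_k(M,N)\longrightarrow
\underset{\F_m^{fr}}{\hRmod}{}_{\leq k}\left(C^{fr}[\bullet,M],C^{m\_fr}[\bullet,N]\right)
\end{equation}
is equivalent to the map $\Emb(M,N)\to T_k\Emb(M,N)$ to the $k$-th stage of Weiss' tower~\cite{Weiss}.
\end{theorem}

A version for the operad of framed discs is due to Boavida de Brito and Weiss~\cite{BW}. Theorem~\ref{t_turchin} describes the embedding space only when the tower converges. By the work of Goodwillie, Klein, and Weiss~\cite{GW,GK}, it converges in handle codimension at least three, and for $n-m\geq3$ the composition~\eqref{eq_two} is $(k(n-m-2)-m+1)$-connected. Krannich and Kupers proved convergence for $n\leq 2$~\cite{KKsurf} and weakened the condition on handles to one on tangential $2$-types~\cite{KKfound}. Some hypothesis is needed. The tower does not converge when $M=N$ is a closed spin manifold of dimension at least $5$~\cite{KKdisc}, and derived maps do not distinguish homeomorphic closed simply connected $4$-manifolds~\cite{KnK}.

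As far as we know, the homotopy type of the middle term of~\eqref{eq_two} has not been determined before. A strict map need not come from a $C^1$ embedding. For instance, $x\mapsto x\log(1/|x|)$ defines one near $0\in\R$. Any embedding of $M$ in a tangent space $T_pN$ defines one that sends all of $M$ to the point $p$, and different components of $M$ may live at different infinitesimal scales. The closest earlier work concerns homeomorphisms. Kupers showed that their action does not extend to $C[2,M]$~\cite{Kupers}, and those that do extend appear in X.~Chen's work on Kontsevich's characteristic classes~\cite{Chen}.

We use several known ideas. Smoothing a map whose secants are under control is classical, see for example~\cite{Whitehead}. The passage from local to global homotopy information in Section~\ref{s3} follows a scheme that goes back to Eilenberg and Wilder~\cite{EW}. Lemma~\ref{l_four} is a variant of Sinha's description of $C[j,N]$ by conditions on four points~\cite{Sinha}. The equivariant maps that occur in arity two are those of Haefliger~\cite{Haefliger}, see also~\cite{GKW}.

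\section{Strict maps and embeddings}\label{s2}

\begin{theorem}\label{t_main}
For all $M$ and $N$ and all $4\leq k\leq\infty$, the evaluation map
$$
ev\colon\Emb(M,N)\longrightarrow\underset{\F_m^{fr}}{\Rmod}{}_{\leq k}\left(C^{fr}[\bullet,M],C^{m\_fr}[\bullet,N]\right)
$$
is a weak homotopy equivalence. If $M$ is oriented or parallelized, one may replace $\F_m^{fr}$ and $C^{fr}[\bullet,M]$ by their oriented or unframed versions.
\end{theorem}

In particular the functor $M\mapsto C^{fr}[\bullet,M]$, from $m$-manifolds to $4$-truncated right modules, is a weak equivalence on all spaces of morphisms. Combining Theorem~\ref{t_main} with the results quoted in Section~\ref{s1} gives a rectification statement.

\begin{corollary}\label{c_rect}
For $k\geq4$ the second arrow of~\eqref{eq_two} is by itself equivalent to $\Emb(M,N)\to T_k\Emb(M,N)$. If $n-m\geq3$, it is $(k(n-m-2)-m+1)$-connected, and it is a weak equivalence for $k=\infty$.
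\end{corollary}

Strict mapping spaces are not invariant under weak equivalences of modules, so Theorem~\ref{t_main} does not enlarge the range in which the tower converges. It shows that the modules determine the embedding space in all cases, and that every failure of convergence takes place in the second arrow of~\eqref{eq_two}.

Next we turn to lower arities. The space $R_0(M,N)$ is a point, and $R_1(M,N)$ is the space of formal immersions. For a Euclidean space $V$ let $H(M,V)$ be Haefliger's space of pairs $(A,u)$. Here $A\colon TM\to V$ is linear and injective on each fiber, and $u$ is a map from $C[2,M]$ to the unit sphere of $V$ that changes sign when the two points are swapped and equals $\xi\mapsto A\xi/|A\xi|$ on the boundary. Let $\calE$ and $\calH$ be the bundles over $N$ with fibers $\Emb(M,T_pN)$ and $H(M,T_pN)$. Derivatives and secants define a map $\calE\to\calH$. A tubular neighborhood of the diagonal of $N$ defines a map $\calE\to\Emb(M,N)$.

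\begin{theorem}\label{t_low}
Let $M$ be connected.
\begin{enumerate}
\item If $M$ does not embed topologically in $\R^2$, then $ev\colon\Emb(M,N)\to R_3(M,N)$ is a weak equivalence.
\item If $M$ is closed and $m\geq2$, then $R_2(M,N)$ is the homotopy pushout of
$$
\Emb(M,N)\longleftarrow\calE\longrightarrow\calH.
$$
If moreover $m=n$, then $ev$ is a weak equivalence for $k=2$. In particular $\Diff(M)\simeq R_2(M,M)$.
\item If $M=S^m$ and $N=\R^{m+2}$ with $m\geq4$ even, then $ev$ is not a weak equivalence for $k\leq2$.
\end{enumerate}
\end{theorem}

Thus for closed connected $M$ of dimension at least $2$ the homotopy type of $R_k(M,N)$ is determined for every $k$, and the bound $k\geq 3$ is optimal. We do not know whether $k=3$ suffices when $M$ is disconnected or planar, for example a circle. Our method shows that strict maps are limits of embeddings, and in those cases this can fail. For example, the six directions of a generic infinitesimal configuration of four points in the plane can be perturbed independently, preserving all conditions of arity $3$, whereas such configurations depend on only five parameters.

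We now describe strict maps in coordinates. Fix a closed embedding $N\subset\R^D$. For a map $z$ from a set to $\R^D$ put, whenever these make sense,
$$
u_z(x,y)=\frac{z(x)-z(y)}{|z(x)-z(y)|}\in S^{D-1},\qquad
\delta_z(x,y,w)=\frac{|z(x)-z(y)|}{|z(x)-z(w)|}\in[0,\infty].
$$
We call them \emph{directions} and \emph{ratios}. We metrize $[0,\infty]$ by means of $t\mapsto t/(1+t)$. The space $C[j,N]$ is the closure of $C(j,N)$ in the product of $N^j$ with copies of $S^{D-1}$ and $[0,\infty]$, where a configuration is sent to its positions, directions, and ratios~\cite{Sinha}.

Let $F\in R_k(M,N)$ with $k\geq2$. Its component of arity one is $\GL_m$-equivariant, so it is a continuous bundle monomorphism $A\colon TM\to TN$ over a continuous map $f\colon M\to N$. Its component of arity $j$ acts on frames by $A$ and covers a map $F_j\colon C[j,M]\to C[j,N]$. The module axioms say that the $F_j$ commute with permutations and with forgetting points, and that an infinitesimal configuration inserted at $x$ is sent to its image under $A_x$. The oriented and unframed versions lead to the same data, so the last sentence of Theorem~\ref{t_main} needs no separate proof.

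Write $u(x,y)$ for the direction of $F_2(x,y)$ and, if $k\geq3$, write $\delta(x,y,w)$ for the ratio of $F_3(x,y,w)$. All the $F_j$ are determined by the values of $f$, $u$, $\delta$ on distinct points of $M$. If $f$ is injective, then $u=u_f$ and $\delta=\delta_f$.

Consider triples $a_\nu,b_\nu,c_\nu$ of distinct points with $a_\nu,b_\nu\to x$, and numbers $r_\nu>0$. In a chart at $x$ the following hold, the last two for $k\geq 3$.
\begin{itemize}
\item[(B1)] If $(b_\nu-a_\nu)/r_\nu\to\xi\neq0$, then $u(b_\nu,a_\nu)\to A_x\xi/|A_x\xi|$.
\item[(B2)] If $c_\nu\to x$, $(b_\nu-a_\nu)/r_\nu\to\xi$, and $(c_\nu-a_\nu)/r_\nu\to\xi'$, with $\xi,\xi'$ not both zero, then $\delta(a_\nu,b_\nu,c_\nu)\to|A_x\xi|/|A_x\xi'|$.
\item[(B3)] If $c_\nu\to y\neq x$, then $\delta(a_\nu,b_\nu,c_\nu)\to0$ and $\delta(c_\nu,a_\nu,b_\nu)\to1$.
\end{itemize}
Indeed, every limit point of these configurations in $C[2,M]$ or $C[3,M]$ is an operadic composite, and $F$ is continuous and commutes with composition.

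For compact $K\subset M$ let $d_K(F,F')$ be the supremum, over distinct points of $K$, of the distances between $f$ and $f'$, between $u$ and $u'$, and, if $k\geq3$, between $\delta$ and $\delta'$. We use the same notation for an injective map $z\colon K\to\R^D$, which we regard as the triple $(z,u_z,\delta_z)$.

\begin{definition}
A map $F\in R_k(M,N)$ is \emph{realizable} if for every finite $S\subset M$ there are injective maps $z\colon S\to\R^D$ with $d_S(z,F)$ arbitrarily small. It is \emph{approximable} if for every compact codimension zero submanifold $K\subset M$ there are smooth embeddings $e\colon K\to\R^D$ with $d_K(e,F)$ arbitrarily small.
\end{definition}

\begin{lemma}\label{l_four}
If $k\geq4$, every $F\in R_k(M,N)$ is realizable.
\end{lemma}

\begin{proof}
Let $S\subset M$ be finite with at least two points. Call a non-constant map $z\colon S\to\R^D$ a \emph{screen} if $u_z=u$ on every pair, and $\delta_z=\delta$ on every triple, on which $z$ is not constant. We first construct a screen.

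Fix $a\in S$, and set $\delta(a,p,p)=1$. On at most four points the data of $F$ are a limit of the data of genuine configurations. Hence
$$
\delta(a,p,r)=\delta(a,p,q)\,\delta(a,q,r)
$$
whenever both factors are finite. So the relation $\delta(a,p,q)\leq1$ is a total preorder on $S\setminus\{a\}$. Choose $b$ with $\delta(a,p,b)\leq1$ for all $p$, and put
$$
z(a)=0,\qquad z(p)=\delta(a,p,b)\,u(p,a).
$$
Let $T\subset S$ be a pair or a triple on which $z$ is not constant, and choose $q\in T$ with $z(q)\neq0$. Then $\delta(a,p,q)=|z(p)|/|z(q)|$ for all $p\neq a$. Take configurations $y_\nu\colon T\cup\{a\}\to\R^D$ that converge to the value of $F$ on $T\cup\{a\}$. Translate and rescale them so that $y_\nu(a)=0$ and $|y_\nu(q)|=|z(q)|$. Then $y_\nu\to z$ on $T$, so $z$ has the required directions and ratios on $T$. Thus $z$ is a screen.

We now find, by induction on $|S|$, injective maps from $S$ to the unit ball whose directions and ratios converge to those of $F$. Take a screen $z$, and let $z_\nu$ restrict to such a sequence on each fiber of $z$. Then $z+z_\nu/\nu$, rescaled, is such a sequence for $S$.

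It remains to get the positions right. If $f$ is not constant on $S$, it is itself a screen, and we use it as $z$ and omit the rescaling. If $f$ is constant on $S$, we use $f+z_\nu/\nu$, where $z_\nu$ is the sequence just constructed for $S$.
\end{proof}

Theorem~\ref{t_main} follows from Lemma~\ref{l_four} and the next two propositions, which are proved in Sections~\ref{s3} and~\ref{s4}.

\begin{proposition}\label{p_crit}
Let $k\geq2$. Let $Y\subset R_k(M,N)$ be a subspace that contains the image of $ev$, is closed under multiplying $A$ by positive continuous functions, and consists of approximable maps. Then $ev\colon\Emb(M,N)\to Y$ is a weak equivalence.
\end{proposition}

\begin{proposition}\label{p_approx}
A map $F\in R_k(M,N)$ is approximable in each of the following cases:
\begin{itemize}
\item[(i)] $k\geq3$ and $F$ is realizable;
\item[(ii)] $k=2$, $m\geq2$, and $f$ is injective.
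\end{itemize}
\end{proposition}

\section{Proof of Proposition~\ref{p_crit}}\label{s3}
We first remove the scale of the frames. Fix a Riemannian metric on $M$. Multiplying $A$ by a positive function does not affect the maps $F_j$. So $Y$ is the product of the convex set of such functions with the subspace $\bar Y$ on which every $A_x$ has operator norm~$1$.

On $\bar Y$ the map $A$ depends continuously on $f$ and $u$. To see this, let $(f^\nu,u^\nu)\to(f,u)$ and $x_\nu\to x$. By (B1), every limit point $B$ of the maps $A^\nu_{x_\nu}$ satisfies $B\xi\in\R_{\geq0}A_x\xi$ for all $\xi$. Since $A_x$ is injective and both maps have norm $1$, we get $B=A_x$. Therefore the pseudometrics $d_K$ define the topology of $\bar Y$. We have to show that $\Emb(M,N)\to\bar Y$ is a weak equivalence.

The reason is that the embeddings close to a given strict map form an almost convex set. Let $\pi$ be the nearest point retraction of a tubular neighborhood of $N\subset\R^D$.

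\begin{lemma}\label{l_convex}
For every compact $L\subset N$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Let $F\in R_k(M,N)$, let $K\subset M$ be a compact codimension zero submanifold with $f(K)\subset L$, and let $e_1,\ldots,e_r\colon K\to\R^D$ be smooth embeddings with $d_K(e_a,F)<\eta$. Then for every convex combination $g=\sum t_ae_a$ the map $e=\pi\circ g$ is a smooth embedding $K\to N$ with $d_K(e,F)<\varepsilon$.
\end{lemma}

\begin{proof}
We have $|g-f|<\eta$, and hence $|e-f|<2\eta$. For $x\neq y$ put $\ell=\ell(x,y)=\sum t_a|e_a(x)-e_a(y)|$. Then $|g(x)-g(y)-\ell\,u(x,y)|\leq\eta\ell$. Fix $0<\theta<1/4$. We claim that if $\eta$ is small in terms of $L$ and $\theta$, then
\begin{equation}\label{eq_cone}
|e(x)-e(y)-\ell\,u(x,y)|\leq4\theta\ell.
\end{equation}
Choose $\sigma>0$ so that for all $p\in L$ one has $\|d\pi_q-d\pi_p\|\leq\theta$ when $|q-p|\leq2\sigma$, and $|d\pi_pv-v|\leq\theta$ for all $(p,q,v)\in C[2,N]$ with $|p-q|\leq\sigma$. This is possible by compactness, because $v$ is tangent to $N$ when $p=q$. Let $\eta\leq\min(\sigma,\theta)$.

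If $|f(x)-f(y)|\leq\sigma$, we integrate $d\pi$ along the segment from $g(y)$ to $g(x)$. This bounds the left side of~\eqref{eq_cone} by $\theta(1+\eta)\ell+\eta\ell+\theta\ell\leq4\theta\ell$. If $|f(x)-f(y)|>\sigma$, then $u(x,y)$ is the direction of $f(x)-f(y)$, and $\ell$ differs from its length by at most $2\eta$. The left side is then at most $6\eta$, while $\ell\geq\sigma-2\eta$. This proves the claim.

An embedding of a compact manifold is bi-Lipschitz, so~\eqref{eq_cone} gives $|e(x)-e(y)|\geq c\cdot\dist(x,y)$ for some $c>0$. Hence $e$ is an embedding. Also by~\eqref{eq_cone}, $|u_e-u|\leq8\theta$, and $\delta_e(x,y,w)$ agrees with $\ell(x,y)/\ell(x,w)$ up to a factor at most $(1+4\theta)/(1-4\theta)$. This quotient lies between the smallest and the largest of the numbers $\delta_{e_a}(x,y,w)$. So $d_K(e,F)<\varepsilon$ for small $\theta$ and $\eta$.
\end{proof}

Let $P$ be a disc of dimension $\geq0$ with boundary $Q$. Let $\phi\colon P\to\bar Y$ be a map, and let $\psi\colon Q\to\Emb(M,N)$ lift $\phi|_Q$. It suffices to deform $\phi$, relative to $Q$, to a map that has a lift extending $\psi$.

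First, for every $K$ and $\varepsilon$ there is a map $\Psi\colon P\to\Emb(K,N)$ that agrees with $\psi$ on $Q$ and satisfies $d_K(\Psi(p),\phi(p))<\varepsilon$ for all $p$. Take $\eta$ from Lemma~\ref{l_convex}, with $L$ the union of the images of $K$ under the family $\phi$. Choose a collar $W_0$ of $Q$, with retraction $\tau$, on which $d_K(\psi(\tau p),\phi(p))<\eta$. By approximability we can cover $P\setminus W_0$ by finitely many open sets $W_a\subset P\setminus Q$, on each of which a fixed embedding $e_a$ satisfies $d_K(e_a,\phi(p))<\eta$. For a subordinate partition of unity $(t_a)$, put
$$
\Psi(p)=\pi\circ\Bigl(t_0(p)\,\psi(\tau p)+\sum_{a\neq0}t_a(p)\,e_a\Bigr).
$$

Now exhaust $M$ by compact codimension zero submanifolds $M_1\subset M_2\subset\ldots$, each in the interior of the next. If $M$ is compact, take $M_i=M$. Let $\eta_1\geq\eta_2\geq\ldots$ be constants from Lemma~\ref{l_convex} for $K=M_i$, $\varepsilon=1/i$, and the family $\phi$. Choose maps $\Psi_i\colon P\to\Emb(M_i,N)$ as above, within $\eta_i$ of $\phi$. Applying $\pi$ to the straight-line homotopy from $\Psi_i$ to $\Psi_{i+1}|_{M_i}$ gives
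$$
\Gamma_i\colon P\times[i,i+1]\to\Emb(M_i,N).
$$
This homotopy is stationary on $Q$ and stays within $1/i$ of $\phi$ for $d_{M_i}$.

We define compatible maps $\Theta_i\colon P\times[1,\infty)\to\Emb(M_i,N)$ by induction. On $[j,j+1]$ with $j\geq i$, let $\Theta_i$ be the restriction of $\Gamma_j$ to $M_i$. On $[1,i]$, lift $\Theta_{i-1}$ backwards in time along the restriction fibration $\Emb(M_i,N)\to\Emb(M_{i-1},N)$~\cite{Palais}, starting from $\Psi_i$ at time $i$ and using $\psi$ on $Q$. Together the $\Theta_i$ give a map $\Theta\colon P\times[1,\infty)\to\Emb(M,N)$ that equals $\psi$ on $Q$. For $t\geq j\geq i$ we have $d_{M_i}(\Theta(p,t),\phi(p))<1/j$. Hence the image of $\Theta$ in $\bar Y$ extends continuously by $\phi$ at $t=\infty$. This is the required deformation.

\section{Proof of Proposition~\ref{p_approx}}\label{s4}
If $m=0$, then $K$ is finite and there is nothing to prove. Let $m\geq1$. We will use only realizability, the continuity of $f,u,\delta$ on distinct points, and (B1)--(B3).

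These properties also hold in case~(ii) if we set $\delta=\delta_f$. Only (B2) needs proof. Pass to a subsequence along which the directions of $b_\nu-a_\nu$ and $c_\nu-a_\nu$ converge. As $m\geq2$, there is a vector $v$ parallel to neither limit. Put $q_\nu=a_\nu+r_\nu v$. By (B1), the angles of the triangle $f(a_\nu)f(b_\nu)f(q_\nu)$ converge, and the limiting angle at $f(b_\nu)$ is neither zero nor straight. The law of sines gives $\delta(a_\nu,b_\nu,q_\nu)\to|A_x\xi|/|A_xv|$. In the same way $\delta(a_\nu,c_\nu,q_\nu)\to|A_x\xi'|/|A_xv|$, and (B2) follows by division.

The idea is to realize $F$ on a fine net and then mollify. Fix a Riemannian metric on $M$ and a compact neighborhood $K'$ of $K$. Put $h_\nu=1/\nu$. Choose a finite set $S_\nu\subset K'$, a Borel map $s_\nu\colon K'\to S_\nu$ that moves points by at most $h_\nu^2$, and an injective map $z_\nu\colon S_\nu\to\R^D$ with $d_{S_\nu}(z_\nu,F)\leq h_\nu$. Put $\zeta_\nu=z_\nu\circ s_\nu$. If $f$ is injective we may simply take $S_\nu=K'$, $s_\nu=\mathrm{id}$, and $\zeta_\nu=f$. Let $\chi\geq0$ be a smooth function with $\chi(0)>0$ that vanishes on $[1,\infty)$. For large $\nu$ the formula
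\begin{equation}\label{eq_moll}
g_\nu(x)=\frac{\int\chi\bigl(\dist(x,y)^2/h_\nu^2\bigr)\,\zeta_\nu(y)\,dy}{\int\chi\bigl(\dist(x,y)^2/h_\nu^2\bigr)\,dy}
\end{equation}
defines a smooth map on a neighborhood of $K$. Clearly $g_\nu\to f$ uniformly on $K$. We will show that $g_\nu$ embeds $K$ for large $\nu$, and that $d_K(g_\nu,F)\to0$. The first of the next two lemmas deals with nearby points, and the second with distant ones.

\begin{lemma}\label{l_near}
Let $x_\nu\in K$ converge to $x$, and let $r_\nu\to0$ be positive. After passing to a subsequence, there are $\lambda_\nu>0$ such that, in a chart at $x$, the maps
$$
\xi\mapsto\bigl(g_\nu(x_\nu+r_\nu\xi)-g_\nu(x_\nu)\bigr)/\lambda_\nu
$$
converge to $A_x$ uniformly on bounded sets. Moreover $dg_\nu$ is injective at $x_\nu$ for large $\nu$.
\end{lemma}

\begin{proof}
We may assume that the chart is isometric at $x$. Suppose first that $r_\nu\geq h_\nu$. Fix $v\neq0$, and put
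$$
a_\nu=s_\nu(x_\nu),\qquad c_\nu=s_\nu(x_\nu+r_\nu v),\qquad\lambda_\nu=|z_\nu(c_\nu)-z_\nu(a_\nu)|/|A_xv|.
$$
Let $Z_\nu(\xi)=(\zeta_\nu(x_\nu+r_\nu\xi)-\zeta_\nu(x_\nu))/\lambda_\nu$. Given $\xi_\nu\to\xi$, put $b_\nu=s_\nu(x_\nu+r_\nu\xi_\nu)$. Since $h_\nu^2=o(r_\nu)$, we have $(b_\nu-a_\nu)/r_\nu\to\xi$ and $(c_\nu-a_\nu)/r_\nu\to v$. So (B1) and (B2) give
$$
Z_\nu(\xi_\nu)=|A_xv|\;\delta_{z_\nu}(a_\nu,b_\nu,c_\nu)\;u_{z_\nu}(b_\nu,a_\nu)\longrightarrow A_x\xi.
$$
The limit is the same along indices with $b_\nu=a_\nu$, where $\xi=0$, and along indices with $b_\nu=c_\nu$, where $\xi=v$. Thus $Z_\nu\to A_x$ uniformly on bounded sets.

Put $G_\nu(\xi)=(g_\nu(x_\nu+r_\nu\xi)-\zeta_\nu(x_\nu))/\lambda_\nu$. If $h_\nu/r_\nu\to0$, then $G_\nu(\xi)$ is an average of values of $Z_\nu$ at distance $o(1)$ from $\xi$. Hence $G_\nu\to A_x$, which gives the first assertion in this case.

Now take $r_\nu=h_\nu$. The functions $\dist(x_\nu+h_\nu\xi,x_\nu+h_\nu\xi')^2/h_\nu^2$ converge to $|\xi-\xi'|^2$ in $C^1$ on bounded sets, and the rescaled volume density converges to $1$. So $G_\nu$ converges in $C^1$ on bounded sets to the convolution of $A_x$ with a radial mollifier, and this convolution is $A_x$. In other words $dg_\nu=(\lambda_\nu/h_\nu)(A_x+o(1))$ within distance $O(h_\nu)$ of $x_\nu$. This proves the last assertion. By integration it also proves the first one whenever $r_\nu=O(h_\nu)$. Finally, every sequence $r_\nu$ has a subsequence with $h_\nu/r_\nu\to0$ or with $r_\nu=O(h_\nu)$.
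\end{proof}

\begin{lemma}\label{l_far}
Let $x_\nu,y_\nu,w_\nu\in K$, with $x_\nu,y_\nu\to x$ and $w_\nu\to w\neq x$. Then
$$
|g_\nu(y_\nu)-\zeta_\nu(x_\nu)|=o\bigl(|\zeta_\nu(x_\nu)-\zeta_\nu(w_\nu)|\bigr).
$$
\end{lemma}

\begin{proof}
By (B3) the estimate holds with $g_\nu(y_\nu)$ replaced by $\zeta_\nu(y'_\nu)$, for every sequence $y'_\nu\to x$. The point $g_\nu(y_\nu)$ is an average of such values.
\end{proof}

By compactness it suffices to test $g_\nu$ on convergent sequences of points, pairs, and triples in $K$, and we may pass to subsequences. Lemma~\ref{l_near} shows that $g_\nu$ is an immersion for large $\nu$.

Consider pairs $x_\nu\neq y_\nu$ with limits $x$ and $y$. If $x=y$, apply Lemma~\ref{l_near} with $r_\nu=|x_\nu-y_\nu|$. It shows that $g_\nu(x_\nu)\neq g_\nu(y_\nu)$ and, by (B1), that $u_{g_\nu}(x_\nu,y_\nu)$ and $u(x_\nu,y_\nu)$ have the same limit. If $x\neq y$, apply Lemma~\ref{l_far} at both ends to get
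\begin{equation}\label{eq_far}
g_\nu(x_\nu)-g_\nu(y_\nu)=\zeta_\nu(x_\nu)-\zeta_\nu(y_\nu)+o\bigl(|\zeta_\nu(x_\nu)-\zeta_\nu(y_\nu)|\bigr).
\end{equation}
Again the two points are separated, and their direction tends to $u(x,y)$. Thus $g_\nu$ is an embedding for large $\nu$, and $u_{g_\nu}\to u$ uniformly.

Finally consider triples $x_\nu,y_\nu,w_\nu$ of distinct points with limits $x,y,w$. We check that $\delta_{g_\nu}$ and $\delta$ have the same limit on them. If $x=y=w$, this follows from (B2) and Lemma~\ref{l_near}, with $r_\nu$ the diameter of the triple. If the three limits are distinct, it follows from~\eqref{eq_far} and the choice of $z_\nu$. If exactly two limits coincide, then by Lemma~\ref{l_far} and~\eqref{eq_far} the images of these two points are at a distance negligible compared with their distance to the image of the third. So $\delta_{g_\nu}$ tends to $0$, $\infty$, or $1$ according as $x=y$, $x=w$, or $y=w$. By (B3), so does $\delta$.

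This completes the proof of Proposition~\ref{p_approx}, and hence of Theorem~\ref{t_main}.

\section{Proof of Theorem~\ref{t_low}}\label{s5}
In this section $M$ is connected and $F\in R_k(M,N)$ with $k\geq2$. Call $B\subset M$ a \emph{block} if $u(x,w)=u(y,w)$ for all $x,y\in B$ and $w\notin B$. For example, the fibers of $f$ are blocks.

\begin{lemma}\label{l_block}
If $m\geq2$, the only block with at least two points is $M$. If $m\geq2$ or $k\geq3$, the map $f$ is either injective or constant.
\end{lemma}

\begin{proof}
Let $m\geq2$ and let $B\neq M$ be a block with at least two points. If $B$ is dense, then $u(-,w)$ is constant for $w\notin B$, contradicting (B1). Otherwise the closure of $B$ is again such a block, so we may assume that $B$ is closed. Since $M$ is connected, some chart contains an open ball disjoint from $B$ whose boundary contains a point $x\in B$. Choose $y\in B\setminus\{x\}$. Let $w$ tend to $x$ from inside the ball along a ray with direction $\xi$. Passing to the limit in $u(w,x)=u(w,y)$ gives $A_x\xi/|A_x\xi|=u(x,y)$. This holds for all $\xi$ in an open half-space, which is impossible for $m\geq2$.

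It remains to treat $f$ when $k\geq3$. Suppose that a fiber $B\neq M$ of $f$ has at least two points. Choose $x\in B$ that is a limit of points $w\notin B$, and choose $y\in B\setminus\{x\}$. Then $\delta(x,w,y)=\infty$ for these $w$, contradicting (B3).
\end{proof}

\subsection*{Arity three}
Let $k=3$ and suppose that $M$ does not embed in $\R^2$, so that $m\geq2$. By Propositions~\ref{p_crit} and~\ref{p_approx} it suffices to show that $F$ is realizable. This is clear if $f$ is injective, so let $f$ be constant. We will rebuild an injective map $z\colon M\to\R^D$ with $u=u_z$ and $\delta=\delta_z$, by an argument in the spirit of Desargues' theorem. The maps $f+\varepsilon z$ then realize $F$.

Since $F_3(x,y,w)$ is a limit of triangles, the origin lies in the convex hull of $u(x,y)$, $u(y,w)$, $u(w,x)$. In particular:
\begin{itemize}
\item[(T)] if $u(x,w)\neq u(y,w)$, then $u(x,y)$ is a non-negative combination of $u(x,w)$ and $u(w,y)$.
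\end{itemize}
Call a triple \emph{proper} if its three directions are pairwise independent. They are then the directions of a non-degenerate triangle, and they determine its ratios. Call a quadruple a \emph{tetrahedron} if all its triples are proper and its six directions do not lie in one plane.

\begin{lemma}\label{l_tetra}
There is a tetrahedron in $M$.
\end{lemma}

\begin{proof}
If $m\geq3$, a small regular simplex in a chart is one, by (B1). Let $m=2$, and suppose that there is none. Then the directions of any quadruple whose triples are proper span a plane. This plane is locally constant, as one sees by moving one point at a time. By (B1), all squares in a small coordinate disc are such quadruples. They form a connected family, and any two points near the center of the disc are vertices of one of them. So the directions between points near any given $x$ lie in one plane. That plane is $A_x(T_xM)$, which is therefore a constant plane $\Pi$.

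We claim that all directions lie in $\Pi$. Suppose that $u(x,w)\notin\Pi$. For $x'$ close to $x$, choose $x''$ close to $x$ so that $(x,x',x'')$ is proper. The vectors $u(x,w)$, $u(x',w)$, $u(x'',w)$ are close to each other and lie outside $\Pi$. If they were all distinct, we would have a tetrahedron. If exactly two were distinct, then by (T) two directions of the triple would lie on the line in which their span meets $\Pi$, contradicting properness. So all three are equal. Thus for a unit vector $v\notin\Pi$ the set $\{x: u(x,w)=v\}$ is open and closed in the connected space $M\setminus\{w\}$. It misses a neighborhood of $w$, so it is empty. This proves the claim.

Now take a probability measure $\mu$ on $M$ with positive density, and consider the continuous map
$$
\rho\colon M\to\Pi,\qquad\rho(x)=\int u(x,w)\,d\mu(w),
$$
an analogue of the spatial rank function in statistics. Let $x\neq y$, and put $a=u(x,w)$, $b=u(y,w)$. If $a\neq b$, then $u(x,y)=\alpha a-\beta b$ with $\alpha,\beta\geq0$, so
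$$
\langle a-b,u(x,y)\rangle=(\alpha+\beta)(1-\langle a,b\rangle)>0.
$$
Since $\{x,y\}$ is not a block, $a\neq b$ for a non-empty open set of points $w$. Hence $\rho(x)\neq\rho(y)$. By invariance of domain $\rho$ embeds $M$ in the plane, a contradiction.
\end{proof}

Let $\Delta=\{p_0,p_1,p_2,p_3\}$ be a tetrahedron. Place its points in $\R^D$ so that the triangles $p_0p_1p_2$ and $p_0p_1p_3$ have the directions given by $u$, and call this placement $z$. By (T) the four points $z(p_i)$ are not coplanar.

We will repeatedly use the following remark. Suppose that $x,y$ have been placed with $z(x)\neq z(y)$. Let $p$ be placed off the line through $z(x)$ and $z(y)$, with $u=u_z$ on $(x,p)$ and $(y,p)$. By (T), $u(x,y)$ lies in the cone spanned by $z(x)-z(p)$ and $z(p)-z(y)$. This cone contains $z(x)-z(y)$ but not its negative. So if there are two such points $p$ giving different planes, then $u(x,y)=u_z(x,y)$. In particular $u=u_z$ on the last edge $p_2p_3$.

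For $w\notin\Delta$ consider the four lines $\Lambda_p=z(p)+\R\,u(w,p)$, $p\in\Delta$. By (T) any two of them meet or are parallel, and they do not all lie in one plane. So either they pass through a unique common point, which we call $z(w)$, or they are all parallel.

In the first case write $z(w)-z(p)=\alpha_p\,u(w,p)$. Given $p$, choose $q\in\Delta$ with $z(q)\notin\Lambda_p$. If $\alpha_p\neq0$, then $u(p,w)$ and $u(w,q)$ are independent, and $z(p)-z(q)=\alpha_p\,u(p,w)+\alpha_q\,u(w,q)$. So (T) gives $\alpha_p>0$. Let $B$ consist of $\Delta$ and all points $w$ of the first kind. As $z(\Delta)$ is not planar, the remark above shows that
\begin{equation}\label{eq_real}
u(x,y)=u_z(x,y)\qquad\text{for all }x,y\in B\text{ with }z(x)\neq z(y).
\end{equation}

In the second case the four vectors $u(w,p)$ agree up to sign. If $u(w,p)=-u(w,q)$, then by (T) the edge $z(p)z(q)$ is parallel to them. Unequal signs would thus give at least three parallel edges, so all four vectors equal one vector $v$. Let $x\in B\setminus\Delta$. For each $z(p)$ off the line $z(x)+\R v$, property (T) puts $u(w,x)$ in the cone spanned by $v$ and $z(p)-z(x)$. Two of these cones lie in different planes, so $u(w,x)=v$.

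We have shown that $B$ is a block, so $B=M$ by Lemma~\ref{l_block}. By~\eqref{eq_real} the fibers of $z$ are blocks too, so $z$ is injective and $u=u_z$. The map $z$ is continuous, because locally it is the intersection point of two non-parallel lines $\Lambda_p$ and $\Lambda_q$. We have $\delta=\delta_z$ on proper triples. These are dense, since by (B1) no open set is mapped into a line. Hence $\delta=\delta_z$ everywhere, and part~(1) is proved.

\subsection*{Arity two}
An element of $R_2(M,\R^n)$ is a pair $(A,u)\in H(M,\R^n)$ together with a continuous map $f$ such that $f(x)-f(y)\in\R_{\geq0}\,u(x,y)$. Replacing $f$ by $tf$, $0\leq t\leq 1$, deformation retracts $R_2(M,\R^n)$ onto $H(M,\R^n)$.

Let $M$ be closed with $m\geq2$. Let $Y\subset R_2(M,N)$ be the open set on which $f$ is not constant. By Lemma~\ref{l_block} and Propositions~\ref{p_crit} and~\ref{p_approx}, the map $\Emb(M,N)\to Y$ is a weak equivalence. Fix $x_0\in M$, and let $\exp_p\colon T_pN\to N$ be the open embeddings given by a tubular neighborhood of the diagonal. Let $U\subset R_2(M,N)$ be the open set on which $f(M)$ lies in the image of $\exp_{f(x_0)}$. Then $R_2(M,N)=Y\cup U$.

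The space $U$ is a bundle over $N$ whose fiber over $p$ consists of the elements of $R_2(M,T_pN)$ with $f(x_0)=0$. Scaling $f$ shows that $U\simeq\calH$. The equivalence $\Emb(M,N)\simeq Y$, applied to the targets $T_pN$ and taken modulo translations, shows that $U\cap Y\simeq\calE$. The open cover $\{Y,U\}$ therefore gives the homotopy pushout of part~(2).

If $m=n$, then $\calH$ is empty, and hence so is $\calE$. Indeed, a fiber of $C[2,M]\to M$ is a compact manifold with boundary $S^{m-1}$, and $u$ would map this boundary homeomorphically onto $S^{m-1}$. But a compact manifold does not retract onto its boundary. This proves part~(2).

For part~(3), iterated spinning of classical knots preserves their groups~\cite{Artin}, so $\Emb(S^m,\R^{m+2})$ has infinitely many components. We show that $R_1$ and $R_2$ have finitely many. The space $R_1$ is equivalent to the space of sections of a bundle over $S^m$ with fiber $SO(m+2)/SO(2)$. This fiber is simply connected, and its $\pi_m$ is finite for even $m\geq4$. So $\pi_0R_1$ is finite.

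The space $H(S^m,\R^{m+2})\simeq R_2$ fibers over the space of maps $A$, which is equivalent to $R_1$. Each fiber is a space of sections, fixed on the boundary, of an $S^{m+1}$-bundle over $W=C[2,S^m]/\Sigma_2$. This is a compact $2m$-manifold homotopy equivalent to $\R P^m$. By obstruction theory it suffices to see that the twisted groups $H^j(W,\partial W;\pi_jS^{m+1})$ are finite. For $j\neq m+1$ the coefficients are finite. For $j=m+1$ the group is, by duality, $H_{m-1}(\R P^m)$ with possibly twisted integer coefficients, and this is finite. Theorem~\ref{t_low} is proved.

\section{Spaces of long embeddings}\label{s6}
Let $\iota\colon\R^m\to\R^n$ be the standard inclusion, and let $\Emb_c(\R^m,\R^n)$ be the space of embeddings that agree with $\iota$ outside a compact set. In~\cite[Section~6]{Turchin} this space, taken modulo immersions, is described by derived maps of infinitesimal bimodules for $n>m+2$. Strict maps of right modules describe it in all codimensions.

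Let $R_k^c(m,n)$ consist of those $F\in R_k(\R^m,\R^n)$ for which there is $r$ such that $f(x)=\iota(x)$ and $A_x=\iota$ whenever $|x|\geq r$. Both $\Emb_c$ and $R_k^c$ are topologized as colimits over $r$.

\begin{theorem}\label{t_long}
For all $n\geq m\geq1$ the map $ev\colon\Emb_c(\R^m,\R^n)\to R_k^c(m,n)$ is a weak equivalence if $k\geq3$, and also if $k=2$ and $m\geq2$. For every $m$ this bound on $k$ is optimal, as the case $n=m+2$ shows.
\end{theorem}

\begin{proof}
In the stated range $f$ is injective by Lemma~\ref{l_block}. So Section~\ref{s4} applies with $\zeta_\nu=f$ and the flat metric. Then~\eqref{eq_moll} is convolution with a radial kernel, so $g_\nu=\iota$ for $|x|\geq r+1$.

Now repeat the argument of Section~\ref{s3}. The families $\phi$ and $\psi$ have a common $r$. Take for $M_i$ closed balls of radius greater than $r+2$, so large that $\iota(\R^m\setminus M_1)$ is at distance greater than $1$ from the images of the ball $|x|\leq r+1$ under the family $\phi$. Convex combinations preserve the condition of agreeing with $\iota$ for $|x|\geq r+1$. So all the embeddings in the homotopies $\Gamma_i$ satisfy it, and they extend by $\iota$ to long embeddings. Concatenating the extended homotopies gives $\Theta$, and the first assertion follows.

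For optimality let $n=m+2$. The space $R_1^c$ is an $m$-fold loop space, so its components form a group under concatenation. The iterated spin of the trefoil has no inverse, because its group injects into the group of any connected sum with it. So $k=1$ does not suffice.

It remains to exclude $k=2$ for $(m,n)=(1,3)$. Let $e$ be a long knot, standard outside $[-1,1]$. The function $u_e(y,x)$ extends continuously to the triangle $-\infty\leq x\leq y\leq\infty$, with the value $\iota(1)$ on the two sides at infinity. Choose a path of diffeomorphisms $\sigma_t$ of $\R$, $0<t\leq1$, fixed outside $[-3,3]$, with $\sigma_1=\mathrm{id}$ and with the following behavior as $t\to0$. The maps $\sigma_t$ converge uniformly to a map $\sigma_0$ that collapses $[-2,2]$ to $0$ and is injective elsewhere, and $\sigma_t/t$ converges uniformly to a continuous map $\R\to[-\infty,\infty]$.

After $A$ is normalized, the knots $x\mapsto t\,e(\sigma_t(x)/t)$ converge to an element of $R_2^c$ with $f=\iota\circ\sigma_0$. For this $f$, the function $u$ is forced outside the triangle $-2\leq x\leq y\leq2$. On this triangle it can be any map to $S^2$ that equals $\iota(1)$ on the sides $x=-2$ and $y=2$. Such maps form a contractible space. Hence all long knots lie in one component of $R_2^c(1,3)$.
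\end{proof}

\end{document}
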